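\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dep}{dep}

\begin{document}

\title[The biased walk on three-dimensional interlacements]{The displacement of the biased random walk \\ on three-dimensional random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the biased random walk on the random interlacement set in $\Z^3$, which Fribergh and Popov showed to be slower than any power of time. We determine how far it travels: for every intensity $u>0$ and bias $\beta>1$, almost surely
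\[ \log |X_n| \sim \frac{\pi u}{3\log\beta}\cdot\frac{\log n}{\log\log n}. \]
We also identify the first correction to this formula, and show that the walk is transient in the direction of the bias. The formula is explicit because the escape times from dead ends have a tail heavier than any power, so that their sum can be replaced by its largest term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The biased walk on the interlacement set}
Let $P_x$ be the law of the simple random walk (SRW) on $\Z^3$ started at $x$. For a finite set $K$ and $x\in K$, let $e_K(x)$ be the $P_x$-probability of never returning to $K$, and let $\cp K:=\sum_{x\in K}e_K(x)$. The \emph{random interlacement} of intensity $u>0$, introduced by Sznitman \cite{Szn10}, is a Poisson process $\omega$ of doubly infinite trajectories, modulo time shift, with intensity measure $u\nu$. Under $\nu$, the trajectories that first enter $K$ at $x$ have mass $e_K(x)$. From that time they proceed as a SRW, and their past, read backwards, is an independent SRW conditioned never to return to $K$. We write $\bP$ for the law of $\omega$ and $\I$ for the set of sites visited by its trajectories, so that $\bP(\I\cap K=\emptyset)=e^{-u\cp K}$. See \cite{DRS} for an introduction.

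Call $x_1=x\cdot e_1$ the \emph{level} of the site $x$, and fix $\beta>1$. Following \cite{FP}, we give each pair of neighbouring sites $x,y\in\I$ the conductance
\[ \kappa(x,y):=\beta^{\max(x_1,y_1)}, \qquad\text{and set}\qquad \kappa(x):=\sum_{y}\kappa(x,y). \]
The \emph{biased walk} $(X_n)_{n\ge0}$ is the Markov chain on $\I$ with transition probabilities $\kappa(x,y)/\kappa(x)$. Its law from $x$ is $P^\omega_x$, and $\PP$ denotes the average of $P^\omega_0$ with respect to $\bP_0:=\bP(\,\cdot\mid 0\in\I)$.

\subsection{Trapping of biased walks}
A bias pushes the walk into the dead ends of a random graph, and a dead end of depth $h$ holds it for a time of order $\beta^h$; see \cite{BF} for a survey. On supercritical Bernoulli percolation clusters the depths have an exponential tail, so the trapping times have a polynomial tail. The walk is then ballistic for weak bias and has zero speed for strong bias \cite{BGP,Szn03}. Fribergh and Hammond \cite{FH} located the transition and found the power of $n$ that governs the displacement beyond it.

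Without bias, the walk on $\I$ is diffusive, as it is on a percolation cluster \cite{PRS}. With bias, Fribergh and Popov \cite{FP} discovered that dimension three is exceptional: the walk is transient, but for all $u>0$ and $\beta>1$,
\begin{equation}\label{eq:FP}
\frac{\log|X_n|}{\log n}\to0\qquad\PP\text{-almost surely.}
\end{equation}
This leaves the rate of growth open. To our knowledge no lower bound on $|X_n|$ beyond transience has been published, and the weaker assertion that $|X_n\cdot e_1|\to\infty$ is left as a conjecture in \cite{FP}.

The slowdown \eqref{eq:FP} suggests a comparison with trap models whose trapping times have a slowly varying tail. A sum of independent variables with such a tail is dominated by its largest term \cite{Darling}. Muirhead \cite{Mui} used this to reduce the one-dimensional Bouchaud trap model to the search for the first sufficiently deep trap, and the same principle governs biased walks on critical trees \cite{CFK}. We apply it here to a walk whose traps are formed by the geometry of a strongly correlated set. It allows us to lose any fixed power of the distance when estimating times, and so turns the problem into one about the depth of a single dead end.

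\subsection{Our results}
Write $\log_2$ and $\log_3$ for the twice and thrice iterated logarithms. Our main result gives the displacement at every intensity and bias.

\begin{theorem}[Displacement]\label{thm:main}
Let $u>0$ and $\beta>1$. Then $\PP$-almost surely, as $n\to\infty$,
\[ \log (X_n\cdot e_1)=\frac{\pi u}{3\log\beta}\cdot\frac{\log n}{\log_2 n-2\log_3 n+O(1)}, \]
and the same formula holds for $\log|X_n|$. The term $O(1)$ is eventually bounded by a constant that depends only on $u$ and $\beta$.
\end{theorem}

The constants come from the tail of the trap depth. For $x\in\I$, let $\dep(x)$ be the least integer $r\ge0$ such that $x$ lies in an infinite component of $\I\cap\{z:z_1\ge x_1-r\}$; this is the analogue of the backtrack function of \cite{FH}. Define
\[ \psi(h):=\frac{\pi u}{3}\cdot\frac{h}{\log h-2\log\log h}\qquad\text{and}\qquad s_h:=\Big\lceil\frac{h}{\log^2h}\Big\rceil . \]

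\begin{theorem}[Tail of the trap depth]\label{thm:depth}
As $h\to\infty$,
\[ \bP_0(\dep(0)>h)=\exp\big(-\psi(h)+O(s_h)\big). \]
\end{theorem}

Let $\Delta_k:=\min\{n:X_n\cdot e_1=k\}$. The following is immediate from Theorem \ref{thm:main}, and settles the conjecture of \cite{FP} mentioned above in dimension three.

\begin{corollary}[Directional transience and hitting times]
$\PP$-almost surely, $X_n\cdot e_1\to\infty$ and
\[ \log\Delta_N\sim\frac{3\log\beta}{\pi u}\,\log N\,\log\log N\qquad\text{as }N\to\infty. \]
\end{corollary}

\begin{remark}
The results can be guessed as follows. A dead end of depth $h$ arises when one trajectory runs up and down a tube of length $h$ and radius $w$ which all the others avoid. These two events have probabilities roughly $e^{-ch/w}$ and $\exp(-\frac{\pi u}{3}h/\log(h/w))$. The best radius is of order $\log^2h$, which gives $\psi(h)$. If the walk sees about $N$ sites before level $N$, then the deepest trap that it meets has $\psi(h)\approx\log N$. The time $\beta^h$ spent in this trap exceeds every power of $N$, so the number of other traps hardly matters.

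The constant $\pi/3$ comes from the capacity of a line segment. It is familiar from the work of Goswami, Rodriguez and Severo \cite{GRS} on finite excursion clusters of the Gaussian free field.
\end{remark}

\begin{remark}
We determine $X_n$ on the logarithmic scale only. By analogy with \cite{CFK,Mui} one expects that $X_n$ has a limit law after rescaling, and that the walk localises in a single trap. These statements would need finer information about the traps, and are not proved here.
\end{remark}

\subsection{Outline of the proof}
The main difficulty is that $\I$ has long-range correlations, so that regeneration times are not available. We proceed in four steps:
\begin{enumerate}[leftmargin=1.2cm]
\item The walk climbs steadily and does not wander far sideways. It therefore explores an essentially one-dimensional region, and not a whole ball.
\item A rare local event is not much more likely to occur along the path of the walk than at a fixed site.
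\item If $\log N$ is a little less than $\psi(h)$, then the walk meets no trap of depth $h$ before level $N$. Bounding the sum of the trapping times by their number times their maximum gives an upper bound on $\Delta_N$.
\item If $\log N$ is a little more than $\psi(h)$, then the walk falls into such a trap, and this trap alone gives the matching lower bound.
\end{enumerate}
As in \cite{Mui}, we separate the walk from the landscape. Section \ref{sec:walk} states three properties of $\I$ and carries out these steps assuming them. Section \ref{sec:land} proves the properties.

Throughout, $B(x,r)$ is the closed Euclidean ball in $\Z^3$, and $c,C$ are positive constants that depend only on $u$ and $\beta$ and may change from line to line. Scale parameters such as $h$ are always taken sufficiently large.

\section{The walk in the trapping landscape}\label{sec:walk}

The first property of $\I$ that we need is a finite-volume version of the upper bound in Theorem \ref{thm:depth}. For an integer $\rho\ge r$, call $x\in\I$ \emph{$(r,\rho)$-free} if it is joined to level $x_1+\rho$ by a path in
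\[ \I\cap B(x,40\rho)\cap\{z:z_1\ge x_1-r\}. \]

\begin{proposition}[Deep sites are rare]\label{prop:rare}
For all large $r$ and all integers $\rho\ge r$,
\[ \bP\big(0\in\I\text{ and }0\text{ is not }(r,\rho)\text{-free}\big)\le e^{-\psi(r)+Cs_r}. \]
\end{proposition}

Say that an event is \emph{local to} a ball if it is determined by the unordered collection of maximal trajectory segments contained in that ball. The second property is related to the decoupling inequalities of \cite{AP,PT}, but is stated for events that need not be monotone.

\begin{proposition}[Mixing]\label{prop:mix}
Let $E$ be local to $B(x,R)$, and let $F$ be a $[0,1]$-valued function of $\I\setminus B(x,R^5)$. Then, for large $R$,
\[ \bE[F\one_E]\le C\,\bE[F]\,\bP(E)+Ce^{-R}. \]
\end{proposition}

The third property concerns traps of the shape used in \cite{FP}, with different dimensions. For an integer $h$ and a site $y$, put $w:=\lceil\log^2h\rceil$ and define the tube
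\[ T_y:=y+\{z:s_h\le z_1\le h,\ z_2^2+z_3^2\le w^2\}. \]
Let $\partial T_y$ be the set of its sites that have a neighbour outside it. The \emph{mouth} of the tube is $m:=y+s_he_1$ and its \emph{tip} is $y^*:=y+(h-1)e_1$. Let $\mathcal T_y$ be the event that the straight segment from $y$ to $m$ lies in $\I$, that $\I\cap\partial T_y=\{m\}$, and that $m$ is joined to $y^*$ in $\I\cap T_y$.

\begin{proposition}[Building a trap]\label{prop:build}
There are events $\mathcal O_y$, local to $B(y,3h)$ and of probability at most $e^{-h/(2\log^3h)}$, with the following property. If $F$ is a $[0,1]$-valued function of $\I\cap\{z:z_1\le y_1\}$ that vanishes when $y\notin\I$, then
\[ \bE[F\one_{\mathcal T_y}]\ge e^{-\psi(h)-Cs_h}\,\bE[F\one_{\mathcal O_y^c}]. \]
\end{proposition}

\subsection{Preliminaries}
We use standard facts about electrical networks \cite[Chapter 2]{LP}. Note that $\beta^{x_1}\le\kappa(x)\le6\beta^{x_1+1}$ for $x\in\I$. For finite $U\subset\I$, let $G_U(x,z)$ be the expected number of visits to $z$ before leaving $U$, starting from $x$. Then $\kappa(x)G_U(x,z)=\kappa(z)G_U(z,x)$ and $G_U(x,z)\le G_U(z,z)$. Moreover $G_U(z,z)/\kappa(z)$ is the effective resistance from $z$ to $\I\setminus U$. So if $z$ is joined to $\I\setminus U$ by a self-avoiding path of $n$ edges at levels at least $z_1-r$, then
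\begin{equation}\label{eq:green}
G_U(z,z)\le Cn\beta^r .
\end{equation}

Fix a large integer $h$, abbreviate `$(r,h^2)$-free' to `$r$-free', and set
\[ \ell:=h^{11},\qquad L:=\exp(h^{2/3}). \]
Every fixed power of $L$ is negligible compared with $e^{h/\log^3h}$. We apply Proposition \ref{prop:mix} with $R=40h^2$, for which $R+R^5\le\ell$. Define two events for the landscape:
\begin{itemize}[leftmargin=1.2cm]
\item[$\mathcal A_h$:] every site of $\I\cap B(0,e^h)$ is $h^2$-free;
\item[$\mathcal B_h$:] every path in $\I$ that starts in $B(0,e^h)$, and moves a distance $h^{13}$ from its starting point, contains a $\sqrt h$-free site.
\end{itemize}

\begin{lemma}[The landscape is typically regular]\label{lem:AB}
We have $\bP_0(\mathcal A_h\cap\mathcal B_h)\ge1-e^{-h}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:rare}, $\bP(\mathcal A_h^c)\le Ce^{3h}e^{-ch^2/\log h}$. Suppose that a path violates $\mathcal B_h$. For $1\le i\le h$, take its first site at distance at least $2i\ell$ from its starting point. These $h$ sites are more than $\ell$ apart, lie in $\I$, and are not $\sqrt h$-free. There are at most $Ce^{3h}(Ch^{39})^h$ choices for them. For each choice, Proposition \ref{prop:rare} and repeated use of Proposition \ref{prop:mix} bound the probability by
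\[ \big(Ce^{-c\sqrt h/\log h}\big)^h+Ce^{-h^2}. \]
A union bound finishes the proof, since $\bP(0\in\I)$ is a positive constant.
\end{proof}

\subsection{Proving the main results}\

\medskip
\noindent\textbf{Step 1: The walk climbs steadily.} The idea of controlling lateral motion by a spectral bound for the walk watched on good sites comes from \cite{FH,Szn03}.

\begin{proposition}\label{prop:climb}
Assume that $\mathcal A_h\cap\mathcal B_h$ holds and that $x\in\I\cap B(0,e^h/2)$. With $P_x^\omega$-probability at least $1-e^{-h}$, the walk reaches level $x_1+\ell$ without visiting level $x_1-\ell$ and without leaving $B(x,L)$.
\end{proposition}
\begin{proof}
Let $U:=\{z\in\I\cap B(x,L):x_1-\ell\le z_1<x_1+\ell\}$. Suppose that $z\in U$ is $r$-free, where $r\le h^2$. Follow its path to level $z_1+h^2$, and continue with the paths provided by $\mathcal A_h$. This gives a self-avoiding path $\gamma_z$ from $z$ to $\I\setminus U$ that lies in $B(z,100\ell)$, at levels at least $z_1-r$. It has at most $C\ell^3$ edges.

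Taking $z=x$ and $r=h^2$ in \eqref{eq:green} gives $G_U(x,x)\le C\ell^3\beta^{h^2}$. Since $G_U(x,z)\le G_U(x,x)\kappa(z)/\kappa(x)$, the probability of visiting level $x_1-\ell$ before leaving $U$ is at most $CL^2\ell^3\beta^{h^2-\ell}\le e^{-2h}$.

Now let $\Phi$ be the set of $\sqrt h$-free sites in $U$. For $f$ vanishing outside $U$, write $\mathcal Q(f):=\sum_e\kappa(e)(\nabla_ef)^2$, where the sum is over the edges of $\I$. For $z\in\Phi$, the Cauchy--Schwarz inequality gives
\[ \kappa(z)f(z)^2\le C\ell^3\beta^{\sqrt h}\sum_{e\in\gamma_z}\kappa(e)(\nabla_ef)^2 . \]
Each edge belongs to at most $C\ell^3$ of these paths, and so
\begin{equation}\label{eq:hardy}
\|f\one_\Phi\|^2\le\Lambda\mathcal Q(f),\qquad\Lambda:=C\ell^6\beta^{\sqrt h},
\end{equation}
where the norm is that of $L^2(\kappa)$. If $\varphi$ is supported on $\Phi$ and $f=G_U\varphi$, then $\mathcal Q(f)=\langle\varphi,f\rangle\le\|\varphi\|\,\|f\one_\Phi\|$. Together with \eqref{eq:hardy}, this shows that the restriction $G_\Phi'$ of the kernel $G_U$ to $\Phi\times\Phi$ has operator norm at most $\Lambda$.

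Let $V$ be the number of visits to $\Phi$ before leaving $U$. Expanding $V^n$ as a sum over times and using the Markov property, we find for $z\in\Phi$ that
\[ E_z^\omega[V^n]\le n!\,\big((G_\Phi')^n\one\big)(z)\le n!\,\Lambda^n\Big(\sum_{y\in\Phi}\frac{\kappa(y)}{\kappa(z)}\Big)^{1/2}\le Cn!\,\Lambda^nL^{3/2}\beta^{\ell}. \]
The last bound also holds from $x$, by stopping at the first visit to $\Phi$. With $n=\ell^2$, Markov's inequality gives $P^\omega_x(V\ge3\ell^2\Lambda)\le e^{-2h}$. On $\mathcal B_h$, the walk moves a distance at most $(V+1)(h^{13}+2)$ up to its exit from $U$. When $V<3\ell^2\Lambda$ this is $e^{O(\sqrt h)}<L$. Hence, outside an event of probability $2e^{-2h}$, the walk leaves $U$ in the required way.
\end{proof}

Call the time interval $[\Delta_{i\ell},\Delta_{(i+1)\ell}]$ the \emph{$i$th stage}. Let $\mathcal G_h$ be the event that, for every $0\le i\le e^{h/2}$, the $i$th stage is finite and the walk spends it in $B(X_{\Delta_{i\ell}},L)$, above level $(i-1)\ell$. Lemma \ref{lem:AB}, Proposition \ref{prop:climb} and the strong Markov property give
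\begin{equation}\label{eq:G}
\PP(\mathcal G_h^c)\le Ce^{-h/2}.
\end{equation}

\medskip
\noindent\textbf{Step 2: Rare events along the path.}

\begin{proposition}\label{prop:transfer}
For each site $z$, let $E_z$ be an event that is local to $B(z,40h^2)$ and has probability at most $p$. Then, for each $0\le i\le e^{h/2}$,
\[ \PP\big(\mathcal G_h,\text{ and }E_z\text{ occurs for some }z\text{ visited in the $i$th stage}\big)\le CL^3p+e^{-h}. \]
\end{proposition}
\begin{proof}
For $i\le3$, take a union bound over $z\in B(0,4L)$. For $i>3$, set $k:=(i-3)\ell$ and
\[ F_y:=\one_{\{0\in\I\}}P_0^\omega(\Delta_k<\infty,\ X_{\Delta_k}=y). \]
This is a function of $\I\cap\{z:z_1\le k\}$, and $\sum_y\bE F_y\le1$. On $\mathcal G_h$, the site $y=X_{\Delta_k}$ lies in $B(0,e^h)$, and every $z$ visited in the $i$th stage satisfies $|z-y|\le4L$ and $z_1\ge k+2\ell$. For such a pair, Proposition \ref{prop:mix} gives $\bE[F_y\one_{E_z}]\le Cp\,\bE F_y+Ce^{-h^2}$. Summing over the pairs proves the claim.
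\end{proof}

For a large constant $K$, define
\[ N_h^\pm:=\lfloor e^{\psi(h)\pm Ks_h}\rfloor,\qquad t_h^+:=\beta^{h+Kh/\log h},\qquad t_h^-:=\lfloor\beta^{h-2s_h}\rfloor . \]

\medskip
\noindent\textbf{Step 3: Bounding the sum by its largest term.}

\begin{proposition}\label{prop:upper}
If $K$ is large enough, then $\PP(\Delta_{N_h^-}>t_h^+)\le Ce^{-s_h}$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:transfer} to the events that $z\in\I$ is not $h$-free, and sum over $i\le N_h^-$. By Proposition \ref{prop:rare}, the probability that $\mathcal G_h$ holds and the walk visits such a site before $\Delta_{N_h^-}$ is at most
\[ CN_h^-\big(L^3e^{-\psi(h)+Cs_h}+e^{-h}\big)\le e^{-s_h}. \]
On $\mathcal G_h$, the walk also stays in $U:=\I\cap B(0,M)$ until $\Delta_{N_h^-}$, where $M:=e^{\psi(h)}L$. On $\mathcal A_h$, each $h$-free site $z\in U$ is joined to $\I\setminus U$ by a path at levels at least $z_1-h$, so $G_U(0,z)\le CM^3\beta^h$ by \eqref{eq:green}. The expected total time spent at $h$-free sites before leaving $U$ is therefore at most $CM^6\beta^h$. Since $\log M\le Ch/\log h$, Markov's inequality shows that this time exceeds $t_h^+$ with probability at most $e^{-s_h}$. The result follows from Lemma \ref{lem:AB} and \eqref{eq:G}.
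\end{proof}

\noindent\textbf{Step 4: Falling into a deep trap.}

\begin{proposition}\label{prop:lower}
If $K$ is large enough, then $\PP(\Delta_{N_h^+}\le t_h^-)\le Ce^{-h/(3\log^3h)}$.
\end{proposition}
\begin{proof}
We first show that, on $\mathcal T_y$,
\begin{equation}\label{eq:held}
P^\omega_y(\Delta_{y_1+h}>t_h^-)\ge e^{-Cs_h}.
\end{equation}
The walk goes straight from $y$ to the mouth $m$ with probability at least $6^{-s_h}$. The mouth is the only exit from $\I\cap T_y$, and the effective resistance $\mathcal R$ between $m$ and $y^*$ in this set is at most $|T_y|\beta^{-m_1}$. So the walk from $m$ reaches $y^*$ before returning to $m$ with probability $1/(\kappa(m)\mathcal R)\ge c/|T_y|$. From $y^*$, it reaches $m$ before returning to $y^*$ with probability
\[ \frac{1}{\kappa(y^*)\mathcal R}\le\frac{\kappa(m)}{\kappa(y^*)}\le C\beta^{s_h-h}. \]
It therefore returns to $y^*$ at least $t_h^-$ times before visiting $m$, with probability at least $1/2$. All of this takes place below level $y_1+h$, which proves \eqref{eq:held}.

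Let $k\le N_h^+$ be a positive multiple of $\ell$. For $y$ at level $k$, apply Proposition \ref{prop:build} to
\[ F:=\one_{\{0\in\I\}}P_0^\omega(\Delta_k\le t_h^-,\ X_{\Delta_k}=y). \]
Summing over $y$, and using \eqref{eq:held} at time $\Delta_k$, we obtain
\begin{align*}
\PP(\Delta_k\le t_h^-<\Delta_{k+\ell})&\ge e^{-\psi(h)-Cs_h}\,\PP\big(\Delta_k\le t_h^-,\ \mathcal O_{X_{\Delta_k}}\text{ fails}\big)\\
&\ge e^{-\psi(h)-Cs_h}\big(\PP(\Delta_{N_h^+}\le t_h^-)-e^{-h/(3\log^3h)}\big).
\end{align*}
The second inequality uses Proposition \ref{prop:transfer} and \eqref{eq:G}. The events on the left are disjoint for the $\lfloor N_h^+/\ell\rfloor$ values of $k$, so their probabilities sum to at most one. For large $K$, the last bracket is thus at most $e^{-s_h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the Borel--Cantelli lemma, almost surely for all large $h$, the event $\mathcal G_h$ holds, $\Delta_{N_h^-}\le t_h^+$, and $\Delta_{N_h^+}>t_h^-$. Given a large $n$, let $h'$ be the largest integer with $t_{h'}^+\le n$, and let $h$ be the smallest integer with $t_h^-\ge n$. Both are $H+O(H/\log H)$, where $H:=\log n/\log\beta$. The running maximum $M_n:=\max_{j\le n}X_j\cdot e_1$ satisfies $N_{h'}^-\le M_n<N_h^+$, and hence
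\[ \log M_n=\psi(H)+O(H/\log^2H). \]
On $\mathcal G_h$ we have $M_n-2\ell\le X_n\cdot e_1\le|X_n|\le M_nL$. So the same formula holds for $\log(X_n\cdot e_1)$ and $\log|X_n|$, and this is the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
If $0\in\I$ and $\dep(0)>h$, then $0$ fails to be $(h,\rho)$-free for all large $\rho$. The upper bound follows from Proposition \ref{prop:rare} and Fatou's lemma. Proposition \ref{prop:build} with $F=\one_{\{y\in\I\}}$ gives $\bP(\mathcal T_y)\ge e^{-\psi(h)-Cs_h}$. On $\mathcal T_y$ we have $y^*\in\I$ and $\dep(y^*)\ge h-1-s_h$. Replacing $h$ by $h+2s_h+2$ changes $\psi(h)$ by $O(s_h)$, and translation invariance gives the lower bound.
\end{proof}

\section{The trapping landscape}\label{sec:land}

It remains to prove Propositions \ref{prop:rare}--\ref{prop:build}. We use the following standard facts about the SRW \cite[Chapters 4 and 6]{LL}. Its Green function is positive definite and satisfies
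\begin{equation}\label{eq:g}
g(x,y)=\frac{3}{2\pi|x-y|}+O(|x-y|^{-2}).
\end{equation}
Write $g\mu(x):=\sum_yg(x,y)\mu(y)$ and $\mathcal E(\mu):=\langle\mu,g\mu\rangle$. The probability of hitting $K$ from $x$ is $ge_K(x)$. We have $\cp K\ge\mu(K)^2/\mathcal E(\mu)$ for measures $\mu$ on $K$, with equality for multiples of $e_K$. A ball $B$ of radius $r\ge1$ has capacity of order $r$, and $e_B\ge c/r$ on its inner boundary. Finally, a positive harmonic function $\phi$ on $B(x,3r)$ satisfies $c\phi(x)\le\phi(z)\le C\phi(x)$ and $|\phi(z)-\phi(x)|\le C\phi(x)|z-x|/r$ for $z\in B(x,2r)$.

The measure $\nu$ is invariant under time reversal. If we sum over the visits of a trajectory to a site $z$ and integrate against $\nu$, we obtain a measure of total mass one, under which the past and future of the visit are independent SRWs from $z$. This follows from the description of $\nu$ with $K=\{z\}$, by decomposing according to the number of earlier visits. We also use the Mecke formula \cite[Theorem 4.1]{LaP}:
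\[ \bE\sum_{\gamma\in\omega}f(\gamma,\omega-\delta_\gamma)=u\int\bE f(\gamma,\omega)\,\nu(d\gamma)\qquad\text{for }f\ge0. \]

\subsection{Two capacity estimates}
Let $S^{(t)}$ be the range of a SRW, stopped when it is first at distance more than $t$ from its starting point.

\begin{lemma}[Capacity of the range]\label{lem:range}
There is $\eta>0$ such that, for all $t\ge1$ and $\lambda>0$,
\[ P_0(\cp S^{(t)}\ge\eta t)\ge\tfrac12\qquad\text{and}\qquad P_0(\cp S^{(t)}<t/\lambda)\le2e^{-c\lambda}. \]
\end{lemma}
\begin{proof}
Let $\mu$ be the occupation measure of the walk before it is stopped. Its mass is at least $ct^2$ with probability at least $3/4$, by Kolmogorov's inequality. Its expected energy is at most $2\sum_{y,z\in B(0,t)}g(0,y)g(y,z)^2\le Ct^3$. The first claim follows, and we may assume that $\eta\le\cp\{0\}$.

For $a\ge1$, the set $S^{(t)}$ contains translates of $\lfloor t/(a+1)\rfloor$ independent copies of $S^{(a)}$. Hence $P_0(\cp S^{(t)}<\eta a)\le2\cdot2^{-t/(2a)}$. For $a<1$ this probability is zero. Take $a=t/(\eta\lambda)$.
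\end{proof}

\begin{lemma}[Capacity of a tube]\label{lem:tube}
Let $T(n):=\{z:1\le z_1\le n,\ z_2^2+z_3^2\le w^2\}$, with $w=\lceil\log^2h\rceil$. Then $\cp T(n)\le Cn/\log h$ for $\sqrt h\le n\le h$, and $u\cp T(h)\le\psi(h)+Cs_h$.
\end{lemma}
\begin{proof}
For $z\in T(n)$, let $d(z):=\max(w,\min(z_1,n-z_1))$. Summing \eqref{eq:g} along the axis in both directions gives
\[ \sum_{i=1}^ng(z,ie_1)\ge\frac{3}{2\pi}\Big(\log\frac nw+\log\frac{d(z)}{w}\Big)-C. \]
The left side integrates to $n$ against $e_{T(n)}$. Dropping the second logarithm proves the first claim. Keeping it, with $n=h$, gives
\[ \frac3\pi\log\frac hw\,\cp T(h)\le h+C\sum_ze_{T(h)}(z)\Big(1+\log\frac h{d(z)}\Big). \]
The $e_{T(h)}$-mass of $\{d\le2^{-i}h\}$ is at most the capacity of that set. By the first claim, this is at most $C\max(2^{-i}h,\sqrt h)/\log h$. Summing over the $O(\log h)$ values of $i$ for which the set is non-empty bounds the last sum by $Ch/\log h$, as required.
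\end{proof}

\subsection{Deep sites are rare}
We first show that a set of large capacity is very likely to be connected to high levels. Chains of independent trajectories of this kind are a standard tool for interlacements; see for example \cite{RS}.

\begin{lemma}[Escape from a set of large capacity]\label{lem:escape}
Let $1\le a\le\rho$ and $r\le\rho$. Let $A\subset B(0,\rho)$ be a fixed set at levels at least $a-r$, with $\cp A\ge\eta a$. With probability at least $1-Ce^{-ca}$, some site of $A$ is joined to level $\rho$ by a path in $\I\cap B(0,40\rho)\cap\{z:z_1\ge-r\}$.
\end{lemma}
\begin{proof}
We may assume that $a$ is large. Say that a walk from $z$ makes an \emph{$a$-climb} if it reaches a level at least $z_1+4a$ while staying in $B(z,5a)$ at levels at least $z_1-a$, and if the next segment, run until it has moved a distance more than $2a$, has capacity at least $2\eta a$. By the invariance principle and Lemma \ref{lem:range}, this has probability at least $c$. The climb stays in $B(z,8a)$, and its final segment lies at levels at least $z_1+a$.

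Split $\omega$ into independent Poisson processes $\omega_j$, $j\ge0$, of intensities $u\nu/((j+1)(j+2))$. Put $a_j:=2^ja$ and $A_0:=A$. Suppose that $A_j$ has been built from $\omega_0,\dots,\omega_{j-1}$, has capacity at least $\eta a_j$, and lies at levels at least $a_j-r$. The number of trajectories of $\omega_j$ that make an $a_j$-climb from their first visit to $A_j$ is Poisson, with mean at least $ca_j/(j+2)^2$. If there is one, let $A_{j+1}$ be the final segment of its climb. This set has the same properties with $j+1$ in place of $j$.

Stop at the first $j$ with $a_j\ge2\rho$. The climbs then form a connected set that reaches level $\rho$, stays at levels at least $-r$, and lies in $B(0,\rho+8a_j)\subset B(0,40\rho)$. The construction fails with probability at most $\sum_j\exp(-ca2^j/(j+2)^2)\le Ce^{-ca}$.
\end{proof}

To keep the sharp constant, we need the following variant of the variational bound on capacity. Suppose that each visit of a trajectory to a site $z$ is declared \emph{good} or not, by a rule that depends only on $z$ and the past of the visit. Let $b(z)$ be the probability that the rule is not satisfied when the past is a SRW from $z$.

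\begin{lemma}[Good visits]\label{lem:good}
For every non-zero measure $\mu$ on a finite set $A$,
\[ \nu(\text{there is a good visit to }A)\ge\langle\mu,1-b\rangle^2/\mathcal E(\mu). \]
\end{lemma}
\begin{proof}
Let $\mathfrak e(z)$ be the mass of the trajectories whose first good visit to $A$ is at $z$. After this visit the trajectory is a SRW, so $g\mathfrak e(y)$ is the $\nu$-integral of the number of visits to $y$ from then on. Comparing with all visits gives $g\mathfrak e\le1$, and comparing with good visits gives $g\mathfrak e\ge1-b$ on $A$. Hence
\[ \langle\mu,1-b\rangle^2\le\langle\mu,g\mathfrak e\rangle^2\le\mathcal E(\mu)\mathcal E(\mathfrak e)\le\mathcal E(\mu)\,\mathfrak e(A).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rare}]
Let $a:=C_0r/\log r$, with $C_0$ so large that the failure probability in Lemma \ref{lem:escape} is at most $e^{-2\psi(r)}$. For $z\in B(0,r)$ write $d(z):=r-|z|$. Declare a visit to $z$ good if $d(z)\ge4a$ and the past of the visit, followed backwards until it has moved a distance more than $d(z)/2$, has capacity at least $\eta a$. This backward segment lies in $B(0,r-a)$, so Lemma \ref{lem:escape} applies to it. By Lemma \ref{lem:range},
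\begin{equation}\label{eq:b}
b(z)\le Ce^{-cd(z)/a}.
\end{equation}

By the Mecke formula, it suffices to add to $\omega$ an independent SRW $S$ from $0$, and to bound the probability that $0$ is then not $(r,\rho)$-free. Let $v:=\varepsilon\log^2r$, where $\varepsilon$ is a small constant chosen below, and let $J:=\lfloor r/v\rfloor-1$. For $1\le j\le J$, let $A_j$ be the segment of $S$ that starts at its first exit from $B(0,jv)$ and runs until it has moved a distance more than $v/4$. The set $A:=\bigcup_jA_j$ is joined to $0$ by $S$ within $B(0,r)$. The variables $\xi_j:=v/\cp A_j$ are independent, and have uniform exponential tails by Lemma \ref{lem:range}.

Condition on $S$, and let $\mathfrak c$ be the $\nu$-mass of the trajectories with a good visit to $A$. If $0$ is not $(r,\rho)$-free, there are two possibilities. The first is that $\omega$ contains no such trajectory, which has probability $e^{-u\mathfrak c}$. The second is that it contains one, but the other trajectories of $\omega$ fail to connect the backward segment of its first good visit in the manner of Lemma \ref{lem:escape}. By the Mecke formula, this has probability at most $u\cp(B(0,r))e^{-2\psi(r)}\le e^{-\psi(r)}$. It remains to bound the expectation of $e^{-u\mathfrak c}$.

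We apply Lemma \ref{lem:good} with $\mu:=\sum_je_{A_j}/\cp A_j$, which has mass $J$. By \eqref{eq:b},
\[ \langle\mu,b\rangle\le Ca/v\le CJ/\log r. \]
For $i\ne j$, the sets $A_i$ and $A_j$ are at distance at least $(|i-j|-\frac23)v$. So \eqref{eq:g} gives
\[ \mathcal E(\mu)\le\frac1v\sum_j\xi_j+\frac{3J}{\pi v}(\log J+C). \]
Now $Jv=r+O(v)$ and $\log J=\log r-2\log\log r+O(1)$. Using $(x+y)^{-1}\ge x^{-1}-yx^{-2}$, we find that for large $r$
\[ u\mathfrak c\ge\frac{\pi u}{3}\cdot\frac{Jv\,(1-C/\log r)}{\log J+C+\frac{\pi}{3J}\sum_j\xi_j}\ge\psi(r)-C_\varepsilon s_r-3u\varepsilon\sum_j\xi_j . \]
Fix $\varepsilon$ so small that $e^{3u\varepsilon\xi_j}$ has expectation at most $2$. Then $e^{-u\mathfrak c}$ has expectation at most $2^Je^{-\psi(r)+Cs_r}$. Since $J\le Cs_r$, the proof is complete.
\end{proof}

\subsection{Resampling and mixing}
Let $D$ be a finite set. A \emph{sojourn} in $D$ is a segment of a trajectory that runs from an entrance into $D$ to the next site outside $D$. Let $\mathcal F_D$ be generated by all of $\omega$ except the interiors of the sojourns. It determines $\I\setminus D$ and the endpoints of the sojourns. By the Markov property, given $\mathcal F_D$ the sojourns are independent SRWs conditioned on their exit sites.

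For $K\subset D$, let $p_e(K)$ be the conditional probability that the sojourn $e$ hits $K$. Let $q(K)$ be the supremum of all possible values of $p_e(K)$ and of the probabilities that a SRW started outside $D$ ever hits $K$.

\begin{lemma}[Hitting probabilities for sojourns]\label{lem:bridge}
If $K\subset B(z,r)$ and $B(z,4r)\subset D$, with $r$ large, then $q(K)\le C\cp K/r$.
\end{lemma}
\begin{proof}
A SRW started at distance at least $r/2$ from $K$ hits $K$ with probability at most $C\cp K/r$. A sojourn with a given exit site is the Doob transform of the SRW by the probability $\phi$ of leaving $D$ at that site. Stop it on first entering $B(z,2r)$. The values of $\phi$ on this ball are comparable, so its subsequent probability of hitting $K$ is at most a constant multiple of that for the SRW.
\end{proof}

Let $\cN_K$ be the number of sojourns of a single trajectory that hit $K$. By the Markov property,
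\begin{equation}\label{eq:geom}
\nu(\cN_K\ge1)=\cp K,\qquad\nu(\cN_K\ge n)\le q(K)^{n-1}\cp K .
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
Suppose that $q(K)\le q\le1/4$. Let $f_e$ be a function of the endpoints of $e$ with $0\le f_e\le2p_e(K)$, and let $\Sigma$ be the sum of $f_e$ over all sojourns of $\omega$. Then, for $|\theta|\le1/(16q)$,
\[ \log\bE e^{\theta(\Sigma-\bE\Sigma)}\le C\theta^2q\cp K . \]
\end{lemma}
\begin{proof}
Put $\theta_0:=1/(16q)$, and let $f(\gamma)$ be the sum of $f_e$ over the sojourns of the trajectory $\gamma$. Since $e^{\theta_0f_e}\le1+4\theta_0p_e(K)$, conditional independence of the sojourns and \eqref{eq:geom} give
\[ \int(e^{\theta_0f}-1)\,d\nu\le\int\big((1+4\theta_0)^{\cN_K}-1\big)\,d\nu\le8\theta_0\cp K . \]
By the exponential formula for Poisson processes, the quantity to be bounded is $u\int(e^{\theta f}-1-\theta f)\,d\nu$. The integrand is at most $(\theta/\theta_0)^2(e^{\theta_0f}-1)$.
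\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
Let $B:=B(x,R)$ and $D:=B(x,R^5)$, so that $q(B)\le CR^{-4}$ by Lemma \ref{lem:bridge}. The \emph{core} of a path is its part from the first to the last visit to $B$. The cores of the trajectories of $\omega$ form a Poisson process with intensity $u\mathfrak m$, where a path $\gamma$ of length $n$ has mass
\[ \mathfrak m(\gamma)=e_B(\gamma_0)\,6^{-n}\,e_B(\gamma_n). \]
The total intensity is $\lambda:=u\cp B$, which is of order $R$. The indicator of $E$ is a function of this collection of cores, and it is the same function of the collection of cores of the sojourns in $D$. We compare the laws of these two collections.

Consider a sojourn from $a$ to $a'$. The conditional probability that its core is $\gamma\subset D$ is proportional to $H(\gamma_0)6^{-n}H'(\gamma_n)$. Here $H(z)$ and $H'(z)$ are the total SRW weights of the paths in $D$ from $z$ to $a$, and from $z$ to the exit site $a'$, that do not return to $B$. Decomposing at the first return time $\tau$ to $B$ shows that each has the form
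\[ \phi(z)-E_z\big[\phi(S_\tau);\ \tau\text{ precedes the exit from }D\big]. \]
For $H$, the function $\phi$ is the Green function in $D$ with pole $a$. For $H'$, it is the probability of leaving $D$ at $a'$. In both cases $\phi=\phi(x)(1+O(R^{-4}))$ on $B$. The probability of leaving $D$ before $\tau$ is $e_B(z)+O(R^{-4})$, and $e_B(z)\ge c/R$ on the inner boundary of $B$. Hence the display equals $\phi(x)e_B(z)(1+O(R^{-3}))$ there. The cores not contained in $D$ carry a fraction $O(R^{-4})$ of the mass of $\mathfrak m$. It follows that, given $\mathcal F_D$ and given that a sojourn hits $B$, the law of its core is at most
\begin{equation}\label{eq:core}
(1+CR^{-3})\,\mathfrak m/\cp B .
\end{equation}

Next let $N$ be the total number of sojourns that hit $B$, and let $\Sigma:=\sum_ep_e(B)$. By \eqref{eq:geom}, we have $\bE\Sigma=\lambda+O(R^{-3})$ and $\bE e^N\le e^{CR}$. Lemma \ref{lem:conc} with $\theta=\pm2R$ therefore shows that, for a suitable constant $C_1$,
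\[ \bP(|\Sigma-\lambda|>1)+\bP(N>C_1R)\le Ce^{-R}. \]
Given $\mathcal F_D$, the variable $N$ is a sum of independent Bernoulli variables. So if $|\Sigma-\lambda|\le1$ and $n\le C_1R$, then
\[ \bP(N=n\mid\mathcal F_D)\le\frac{\Sigma^n}{n!}e^{-\Sigma+nq(B)}\le C\frac{\lambda^n}{n!}e^{-\lambda}. \]
Combining this with \eqref{eq:core} gives $\bP(E,\ N\le C_1R\mid\mathcal F_D)\le C\,\bP(E)$ whenever $|\Sigma-\lambda|\le1$. Since $F$ is $\mathcal F_D$-measurable, the result follows.
\end{proof}

\subsection{Building a trap}
We first empty the tube, and then send one trajectory into it. Write $T:=T_y$ and $D:=B(y,2h)\cap\{z:z_1>y_1\}$, and define
\[ Z_y:=\bP(\I\cap T=\emptyset\mid\mathcal F_D)=\prod_e\big(1-p_e(T)\big). \]
This depends only on the endpoints of the sojourns in $D$, so events defined by $Z_y$ are local to $B(y,3h)$.

\begin{lemma}[Emptying the tube]\label{lem:empty}
There is a constant $C_2$ such that the event $\mathcal O_y:=\{Z_y<e^{-\psi(h)-C_2s_h}\}$ has probability at most $e^{-h/(2\log^3h)}$.
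\end{lemma}
\begin{proof}
Let $h_j:=(9/10)^jh$, for the $O(\log\log h)$ integers $j\ge0$ with $h_j\ge s_h$. The sets
\[ T^j:=T\cap B\big(y+\lfloor h_j\rfloor e_1,\ h_j/8\big) \]
cover $T$, and the concentric balls of radius $h_j/2$ lie in $D$. By Lemmas \ref{lem:tube} and \ref{lem:bridge},
\[ \cp T^j\le\frac{Ch_j}{\log h},\qquad q(T^j)\le\frac{C}{\log h},\qquad q(T)\le\frac{C\log\log h}{\log h}. \]
In particular $\int\cN_{T^j}\,d\nu\le Ch_j/\log h$, by \eqref{eq:geom}. Since $-\log(1-p)\le p+p^2$ for $p\le1/2$,
\begin{equation}\label{eq:mean}
\bE[-\log Z_y]\le u\cp T+u\int(\cN_T-1)^+\,d\nu+u\int\sum_ep_e(T)^2\,d\nu .
\end{equation}

To bound the first integral, count the pairs of sojourns of one trajectory such that the earlier hits $T^i$ and the later hits $T^j$. By the Markov property at the end of the earlier sojourn, the $\nu$-integral of their number is at most $Ch_i/\log^2h$. By time reversal it is also at most $Ch_j/\log^2h$. For the second integral, use $p_e(T)^2\le\sum_{i,j}p_e(T^i)p_e(T^j)$. Bounding either factor by $C/\log h$ gives the same two estimates for the term $(i,j)$. Both integrals are therefore at most
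\[ \frac{C}{\log^2h}\sum_{i,j}\min(h_i,h_j)\le Cs_h . \]
By Lemma \ref{lem:tube}, the right side of \eqref{eq:mean} is at most $\psi(h)+Cs_h$.

Now apply Lemma \ref{lem:conc} with $f_e=-\log(1-p_e(T))$ and $\theta=1/\log h$. As $q(T)\to0$, the probability that $-\log Z_y$ exceeds its mean by $s_h$ is at most $\exp(-(1-o(1))h/\log^3h)$.
\end{proof}

The last step is a form of the loop insertion argument of \cite{FP}.

\begin{proof}[Proof of Proposition \ref{prop:build}]
Let $\mathcal L$ be the set of loops that go straight from $y$ to the mouth $m$, then stay in $T\setminus\partial T$ until they first return to $m$, visiting the tip $y^*$ on the way, and finally go straight back to $y$. No member of $\mathcal L$ is an initial segment of another. We claim that
\begin{equation}\label{eq:loops}
\sum_{\gamma\in\mathcal L}6^{-|\gamma|}\ge e^{-Cs_h}.
\end{equation}
The sum is the probability that a SRW from $y$ begins with such a loop. The straight parts cost $6^{-2s_h}$. Within distance $3w$ of the two ends of the tube we prescribe $O(w)$ steps, at a cost $e^{-Cw}$. Elsewhere, the invariance principle gives probability at least $c$ of moving from a ball of radius $w/4$ centred on the axis to its translate by $\pm we_1$, while staying within $w/2$ of the segment joining their centres. We need $O(h/w)=O(s_h)$ such moves, which proves \eqref{eq:loops}.

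Condition on $y\in\I$, and select uniformly one of the trajectories that visit $y$. From its first visit to $y$ it is a SRW, independent of everything else. It begins with a given $\gamma\in\mathcal L$ with probability $6^{-|\gamma|}$, and these events are disjoint. Given such an event, the configuration obtained by erasing $\gamma$ again has law $\bP(\,\cdot\mid y\in\I)$. The erasure does not change $F$, because $\gamma$ lies above level $y_1$ except at $y$. If it leaves $T$ empty, then $\mathcal T_y$ held before the erasure. Hence
\[ \bE[F\one_{\mathcal T_y}]\ge\sum_{\gamma\in\mathcal L}6^{-|\gamma|}\,\bE[F\one_{\{\I\cap T=\emptyset\}}]\ge e^{-Cs_h}\,\bE[FZ_y], \]
where we have used that $F$ is $\mathcal F_D$-measurable. Lemma \ref{lem:empty} completes the proof.
\end{proof}

\end{document}
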